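\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textit{#1}}}

\title[Dry-out for modified Serre--Green--Naghdi equations]
{Finite-time dry-out and the sharp blow-up scenario for some modified
Serre--Green--Naghdi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A known criterion states that a strong solution of the modified
Serre--Green--Naghdi equations with finite lifespan either breaks or loses the
positivity of its depth. The second alternative is excluded below an explicit
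energy $E_*$. We prove that it does occur and that $E_*$ is sharp: for every
$E>E_*$ there are $H^2$ data, with uniformly positive depth and energy less than
$E$, whose free surface reaches the bottom in finite time with bounded slope.
We also obtain the exact blow-up rate of every breaking solution. Both results
hold for the regularised Saint-Venant equations as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equations}
Long waves on a fluid layer of depth $h$ and mean horizontal velocity $u$ are
commonly modelled by the Serre--Green--Naghdi equations. Clamond, Dutykh and
Mitsotakis \cite{CDM} proposed a variant with a more accurate dispersion
relation, the modified Serre--Green--Naghdi (mSGN) system
\begin{subequations}\label{SGN}
\begin{gather}
h_t+[hu]_x=0,\qquad [hu]_t+\big[hu^2+\tfrac12gh^2+\mathscr R\big]_x=0,\\
\mathscr R=a\,h^3\big(-u_{tx}-uu_{xx}+u_x^2\big)
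-a\kappa^2h^2\big(hh_{xx}+\tfrac12h_x^2\big).
\end{gather}
\end{subequations}
Here $g>0$ is the gravity, $\beta>0$ is a parameter, and $a,\kappa>0$ are given by
\[
a=\tfrac13\big(1+\tfrac32\beta\big),\qquad a\kappa^2=\tfrac12\beta g .
\]
Strong solutions that tend to $(\bar h,0)$ at infinity, with $\bar h>0$,
conserve the energy
\begin{equation}\label{energy}
\mathcal E=\frac12\int_\RR\Big(hu^2+ah^3u_x^2+g(h-\bar h)^2
+a\kappa^2h^2h_x^2\Big)\dd x .
\end{equation}

Guelmame \cite[Theorem 2]{G} proved that if the lifespan $T$ is finite, then
either $\liminf_{t\to T}\inf_xh=0$, which we call \emph{dry-out}, or
\begin{equation}\label{breaking}
\liminf_{t\to T}\,\inf_x u_x=-\infty\qquad\text{and}\qquad
\limsup_{t\to T}\|h_x\|_{L^\infty}=+\infty .
\end{equation}
He showed that dry-out is impossible if
\begin{equation}\label{Estar}
\mathcal E<E_*:=\tfrac13\,\kappa\sqrt{ag}\;\bar h^3
=\frac{g\sqrt\beta}{3\sqrt2}\,\bar h^3,
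\end{equation}
and he constructed solutions of small energy that satisfy \eqref{breaking}.
This leaves open whether dry-out ever happens, and whether \eqref{breaking}
holds at every singularity, whatever the energy.

We answer both questions in the class $H^2$ of \cite{G}. Dry-out happens at
energies arbitrarily close to $E_*$, for solutions that violate \emph{both}
assertions of \eqref{breaking}. When there is no dry-out, we replace
\eqref{breaking} by an exact rate, valid for all data.

\subsection{Other similar equations}
The choice $a=\varepsilon$, $\kappa^2=g$ in \eqref{SGN} gives the regularised
Saint-Venant (rSV) equations of Clamond and Dutykh \cite{CD}. For that system,
Liu, Pego and Pu \cite{LPP} established local well-posedness, the positivity of
the depth below $E_*$, and derivative blow-up. Kim, Kwon and Shim \cite{KKS}
recently described the $C^{3/5}$ cusp and the blow-up rate for a class of data
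close to a Hunter--Saxton profile, with energy below $E_*$. They left open whether
the rSV equations have singularities of other types. A smallness condition on the
energy also appears in the theory of weak solutions of the Serre--Green--Naghdi
equations with surface tension \cite{G2}.

For the classical Serre--Green--Naghdi equations ($\beta=0$), Bae and
Granero-Belinch\'on \cite{BG} showed that certain data which already touch the
bottom cannot generate global smooth solutions. They also proved loss of
positivity for some $abcd$-Boussinesq systems, where the equation for $h$ has
an additional dispersive term. Nearly dry data were studied numerically in
\cite{DK}. We know of no earlier proof of dry-out from a positive depth for the
mSGN or rSV equations.

In a mass coordinate, \eqref{SGN} becomes the variational wave equation of
\cite{GHZ}, coupled with a non-local pressure. Without the pressure, the wave
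speed is known to be able to vanish in finite time; see Sugiyama \cite{S}. Here
the pressure has the same scaling as the other terms at the dry point, and it
rules out any localisation by finite speed of propagation.

\subsection{Outline}
Section \ref{sec:der} derives the equations in the mass coordinate, and Section
\ref{sec:main} states the results. A self-similar solution of infinite energy is
built in Section \ref{sec:pre}. The blow-up rate is proved in Section
\ref{sec:crit}. In Section \ref{sec:dry} we pass from the self-similar solution
to solutions of nearly minimal energy.

\section{Derivation}\label{sec:der}

Define the mass coordinate $m$ by $\kappa\,\dd m=h\,\dd x-hu\,\dd t$.
\emph{From now on, time derivatives are taken at fixed $m$.} Since
$\partial_x=\kappa^{-1}h\,\partial_m$, the system \eqref{SGN} reads
\begin{equation}\label{lag}
u_m=\kappa\,(1/h)_t,\qquad \kappa u_t+\big[\tfrac12gh^2+\mathscr R\big]_m=0,\qquad
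\mathscr R=ah^2\big(h_{tt}-c\,(c\,h_m)_m\big),
\end{equation}
where $c=h^{3/2}$. The energy becomes
\begin{equation}\label{energym}
\mathcal E=\frac\kappa2\int_\RR\Big(u^2+a\big(h_t^2+h^3h_m^2\big)
+g\,\frac{(h-\bar h)^2}{h}\Big)\dd m .
\end{equation}
We set
\begin{gather*}
\delta=\frac{\kappa^2}{a},\qquad
\gamma=\frac{g-\kappa^2}{2a}=\frac{\delta}{3\beta},\qquad
q=\gamma h^2+\frac{\mathscr R}{a},\\
\cA_h=\frac1{h^4}-\frac1\delta\,\partial_m^2,\qquad
\Sigma=\frac{\gamma}{h^2}+\frac{2h_t^2}{h^3}-\frac{h_m^2}{2}.
\end{gather*}
For an arbitrary pair $(h,q)$ with $h>0$, the residuals
$r_1=h_{tt}-c(ch_m)_m-qh^{-2}+\gamma$ and $r_2=\cA_hq-\Sigma$ satisfy
\begin{equation}\label{ident}
(1/h)_{tt}+\big(q/\delta+\tfrac12h^2\big)_{mm}=-h^{-2}r_1-r_2 .
\end{equation}
For a solution of \eqref{lag}, both $r_1$ and the left-hand side vanish. Hence
\begin{subequations}\label{WE}
\begin{align}
h_{tt}&=h^3h_{mm}+\tfrac32h^2h_m^2+q\,h^{-2}-\gamma,\label{W}\\
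\cA_h\,q&=\Sigma .\label{E}
\end{align}
\end{subequations}
Let $D_\pm=\partial_t\pm c\,\partial_m$ and
\begin{equation}\label{RS}
R=D_+h=-h\big(u_x-\kappa h^{-1/2}h_x\big),\qquad
S=D_-h=-h\big(u_x+\kappa h^{-1/2}h_x\big).
\end{equation}
Then $\Sigma=\gamma h^{-2}+(3R^2+10RS+3S^2)/(8h^3)$, and \eqref{W} gives
\begin{equation}\label{Ric}
D_+S=\frac{3(S^2-R^2)}{8h}+\frac q{h^2}-\gamma,\qquad
D_-R=\frac{3(R^2-S^2)}{8h}+\frac q{h^2}-\gamma .
\end{equation}
The integral curves of $D_\pm$ are called $\pm$ characteristics.

For $\lambda\ne0$, the map $(h,u)\mapsto(h,\lambda u)(\lambda t,x)$ sends
solutions of \eqref{SGN} to solutions with gravity $\lambda^2g$. It multiplies
$\mathcal E$, $E_*$ and $\delta$ by $\lambda^2$. Thus the system is reversible,
and \emph{$\delta$ can be given any positive value by a choice of the time unit}.

\section{Main results}\label{sec:main}

We use the following facts from \cite[Theorems 1 and 2, Proposition 1]{G}.

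\begin{thm}[\cite{G}]\label{thm:lwp}
Let $s\geqslant2$, $(h_0-\bar h,u_0)\in H^s(\RR)$ and $\inf h_0>0$. Then
\eqref{SGN} has a unique maximal solution with
$(h-\bar h,u)\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$ and $h>0$. It conserves
$\mathcal E$, and
\begin{equation}\label{hbound}
E_*\,(h-\bar h)^2(2h+\bar h)\leqslant\bar h^3\,\mathcal E .
\end{equation}
If $T<\infty$, then $1/h+|h_x|+|u_x|$ is unbounded on $[0,T)\times\RR$.
\end{thm}

For these solutions $R,S\in C([0,T);H^1)$, and the momentum equation gives
$q-\gamma\bar h^2\in C([0,T);H^2)$. In particular \eqref{Ric} holds along the
characteristics. Our first result strengthens the criterion of \cite{G}.

\begin{thm}\label{thm:rate}
Assume that $T<\infty$ in Theorem \ref{thm:lwp}. Then
$h_T=\lim_{t\to T}\inf_xh(t,x)$ exists. Either $h_T=0$ and
$\mathcal E\geqslant E_*$, or $h_T>0$ and
\begin{equation}\label{rate}
\lim_{t\to T}\,(T-t)\inf_{x\in\RR}\Big(u_x-\kappa\frac{|h_x|}{\sqrt h}\Big)=-\frac83 .
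\end{equation}
In the second case we also have
\begin{equation}\label{rate2}
\limsup_{t\to T}\,(T-t)\inf_{x\in\RR}u_x\leqslant-\frac43,\qquad
\limsup_{t\to T}\,(T-t)\Big\|\frac{\kappa h_x}{\sqrt h}\Big\|_{L^\infty}=\frac43 .
\end{equation}
\end{thm}

Our main result is that the first case occurs and that the bound
$\mathcal E\geqslant E_*$ is optimal.

\begin{thm}\label{thm:dry}
Let $\beta,g,\bar h>0$ and $E>E_*$. There exist data
$(h_0-\bar h,u_0)\in H^2(\RR)\cap W^{2,\infty}(\RR)$, with $\inf h_0>0$ and
$\mathcal E<E$, such that $T<\infty$ and, for some $C>0$ and all
$(t,x)\in[0,T)\times\RR$,
\begin{gather}
\frac1C\leqslant\frac{h(t,x)}{(T-t)^2+\min\{|x|,1\}}\leqslant C,\label{dry1}\\
|h_x(t,x)|\leqslant C,\qquad u_x(t,x)\geqslant-C.\label{dry2}
\end{gather}
Moreover, $(T-t)\,u_x(t,0)\to2$ as $t\to T$.
\end{thm}

Consequently, the assertion ``every $H^2$ solution with $\mathcal E<E$ and
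finite lifespan satisfies \eqref{breaking}'' is true if and only if
$E\leqslant E_*$.

\begin{rem}
The value of $\gamma/\delta$ plays no role in the proofs. With $\gamma=0$, and
\cite{LPP} in place of Theorem \ref{thm:lwp}, they give both theorems for the rSV
equations, where $E_*=\frac13g\sqrt\varepsilon\,\bar h^3$.
\end{rem}

\begin{rem}
The regularity of the data in Theorem \ref{thm:dry} is limited by a sonic point
of the self-similar profile. We do not prove dry-out for $C^\infty$ data, nor its
stability. The cases $\mathcal E=E_*$ and $\beta=0$ are not settled here.
\end{rem}

\section{Preliminaries}\label{sec:pre}

\subsection{The operator $\cA_h$}
Suppose that $h$ lies between two positive constants. Then $\cA_h$ obeys the
maximum principle for bounded functions, on $\RR$ or on a half-line
$[m_0,\infty)$ with a Dirichlet condition. Its Green function and the derivative
of the latter are bounded by $Ce^{-|m-m'|/C}$. Hence the bounded solution of
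$\cA_hv=v_1+v_2$ satisfies
\begin{equation}\label{green}
\|v\|_{W^{1,\infty}}\leqslant C\big(\|v_1\|_{L^1}+\|v_2\|_{L^\infty}+|v(m_0)|\big),
\end{equation}
where the last term is absent on $\RR$. The constant depends only on $\delta$
and on the two bounds on $h$.

\subsection{A self-similar solution}
We reverse time, so that the dry point is $(t,m)=(0,0)$ and the solution is
regular for $t>0$. We look for a solution of \eqref{WE} of the form
\begin{equation}\label{ss}
h^*=t^2H(\mu),\qquad q^*=t^4\,\Pi(\mu),\qquad \mu=m/t^4 .
\end{equation}
As in the implosion problem of gas dynamics \cite{Gud,MRRS}, the profile has to
cross a sonic point. Let a dot stand for $H^{3/2}\,\dd/\dd\mu$, and put
\[
M=\frac{4\mu}{H^{3/2}},\qquad n=H^{1/2}H_\mu,\qquad w=2-Mn,\qquad
\Gamma=\Pi_\mu,\qquad F=\frac{\Pi}{H^3}-\frac\gamma H .
\]
Then $tR^*/h^*=w+n$ and $tS^*/h^*=w-n$, and \eqref{WE} is equivalent to
\begin{subequations}\label{ode}
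\begin{gather}
(1-M^2)\,\dot n=2-F+Mn-\big(1+\tfrac12M^2\big)n^2,\label{oden}\\
\dot M=1+\tfrac32w,\quad \dot H=nH,\quad \dot\Pi=H^{3/2}\Gamma,\quad
\dot\Gamma=\delta H^{1/2}\big(F-2w^2+\tfrac12n^2\big).
\end{gather}
\end{subequations}
For $w$ and $W=Mw$, these equations give
\begin{align}
M(M^2-1)\,\dot w&=M^2(w^2-w-F)-2+6w-\tfrac52w^2,\label{odew}\\
(M^2-1)\,\dot W&=\tfrac52W^2-M^2F-2+5w-4w^2.\label{odeW}
\end{align}

\begin{pro}\label{pro:profile}
Fix $\beta>0$. For all sufficiently small $\delta>0$, the system \eqref{WE} has
a solution \eqref{ss} with $H>0$ and $\Pi$ even and in
$W^{2,\infty}_{\rm loc}(\RR)$, such that:
\begin{enumerate}
\item[(i)] $w>0$. There is a unique $\mu_s$ with $M(\mu_s)=1$, and $n(\mu_s)>3/2$.
\item[(ii)] $h^*$ and $q^*$ extend analytically across $t=0$ for $m\neq0$. For
some $\sigma>0$, we have $h^*(0,m)=|4m|^{1/2}$ and $h^*_t(0,m)=\sigma|4m|^{1/4}$.
\item[(iii)] For some $C_0>0$, the pair $(h,q)=(h^*,q^*)$ satisfies
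$C_0^{-1}\leqslant h/(t^2+|m|^{1/2})\leqslant C_0$ and
\begin{equation}\label{scale}
h^{-1/2}\big(|R|+|S|\big)+h^{3/2}\big(|R_m|+|S_m|\big)+h^{-2}|q|+|q_m|\leqslant C_0 .
\end{equation}
\end{enumerate}
\end{pro}

We shoot from $\mu=\infty$ and from $\mu=0$, and we perturb from the limit case
$\delta=\gamma=0$. For large $\mu$, write
\[
h^*=(4m)^{1/2}f(\zeta),\qquad q^*=4m\,e(\zeta),\qquad
\zeta=(4\mu)^{-1/4}=t\,(4m)^{-1/4}.
\]
With $D=\zeta\,\dd/\dd\zeta$, the system \eqref{WE} becomes
\begin{subequations}\label{far}
\begin{gather}
f''=f^3(D^2-4)f+\tfrac32f^2\big((2-D)f\big)^2+ef^{-2}-\gamma,\label{farf}\\
\big(D(D-4)-\delta\big)e=\delta\,G,\label{fare}\\
G=e(f^{-4}-1)-\gamma f^{-2}-2f'^2f^{-3}+\tfrac12\big((2-D)f\big)^2.
\end{gather}
\end{subequations}
The two sets of unknowns are related by
\begin{equation}\label{dict}
H=f\zeta^{-2},\quad \Pi=e\,\zeta^{-4},\quad \Gamma=(4-D)e,\quad
M=\zeta^{-1}f^{-3/2},\quad W=f'f^{-5/2}.
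\end{equation}
For power series and $0<\delta\leqslant1$, equation \eqref{fare} says that the
coefficients satisfy
\begin{equation}\label{mult}
e_0=-G_0,\qquad e_4=-G_4,\qquad
e_j=\frac{\delta\,G_j}{j(j-4)-\delta}\quad(j\ne0,4).
\end{equation}
When $\delta=0$, we take \eqref{mult} as the meaning of \eqref{fare}.

\begin{lem}\label{lem:far}
For $(\delta,\sigma)\in[0,1]\times[\frac12,2]$, the system \eqref{far} has an
analytic solution with $f(0)=1$ and $f'(0)=\sigma$, on a fixed disc, depending
continuously on $(\delta,\sigma)$. If $\delta=0$, then
$\Gamma\equiv8(\sigma^2-1)$. If $(\delta,\sigma)=(0,1)$, then $\Pi\equiv-9/4$.
\end{lem}

\begin{proof}
We work in the Banach algebra of power series with norm $\sum|v_j|\zeta_0^j$.
The relations \eqref{mult} read $e=\mathcal T_\delta G$, where
$\|\mathcal T_\delta\|\leqslant1$ and $\mathcal T_\delta$ is norm continuous in
$\delta\in[0,1]$. Regard $f$ and $f'$ as independent unknowns in a ball around
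$(1,\sigma)$ on which $\|f^{-4}-1\|\leqslant1/2$. A Neumann series then gives $e$
as a Lipschitz function of $(f,f')$. Equation \eqref{farf} reads
\[
(1-\zeta^2f^3)f''=f^3(\zeta f'-4f)+\tfrac32f^2(2f-\zeta f')^2+ef^{-2}-\gamma .
\]
Integration from $0$ has norm at most $\zeta_0$. Hence, for small $\zeta_0$, the
integral equation for $(f,f')$ is a contraction, uniformly in the parameters.

If $\delta=0$, then $e=e_0+e_4\zeta^4$ with $e_0=2(\sigma^2-1)$, so
$\Gamma=4e_0$. If also $\sigma=1$, then $e_0=0$, and \eqref{farf} yields
\begin{gather*}
f=1+\zeta+\zeta^2+\tfrac12\zeta^3-\tfrac18\zeta^4-\tfrac{27}{40}\zeta^5+O(\zeta^6),\\
f'^2f^{-3}=1+\zeta-2\zeta^2-\tfrac72\zeta^3-\tfrac98\zeta^4+O(\zeta^5),\qquad
\big((2-D)f\big)^2=4+4\zeta+\zeta^2-2\zeta^3+O(\zeta^5).
\end{gather*}
Therefore $e_4=-G_4=-9/4$.
\end{proof}

The \emph{outer solution} is the solution of Lemma \ref{lem:far}, continued by
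\eqref{ode} towards decreasing $\mu$. It has $w>0$ for small $\zeta>0$, uniformly
in the parameters. The \emph{inner solution} starts at $\mu=0$ from
$M=n=\Gamma=0$, $H=H_0>0$, $\Pi=\Pi_0$, and is continued towards increasing $\mu$.
We call either of them \emph{admissible} if
\begin{itemize}
\item it reaches $M=1$, with $w>0$ on the way and $w<2$ near the end;
\item $(H,\Pi,\Gamma)$ has a limit $(H_s,\Pi_s,\Gamma_s)$ there, with $H_s>0$,
and the limit $F_s$ of $F$ belongs to $(-2,0)$.
\end{itemize}

\begin{lem}\label{lem:sonic}
Admissibility is an open condition on the parameters, $\delta\geqslant0$
included, and $(H_s,\Pi_s,\Gamma_s)$ depends continuously on them. Along an
admissible solution, $n$ is Lipschitz up to $M=1$, with limit
\begin{equation}\label{ns}
n_s=\tfrac13\big(1+\sqrt{13-6F_s}\big)\in\big(\tfrac32,2\big).
\end{equation}
\end{lem}

\begin{proof}
The right-hand side of \eqref{odew} equals $-M^2F-2$ at $w=0$ and $M^2(2-F)$ at
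$w=2$. For $(M,F)$ near $(1,F_s)$, the first value is negative and the second is
positive. So the strip $0<w<2$ is invariant when $M$ moves towards $1$ from
either side. In this strip $1<\dot M<4$, and $\dot H,\dot\Pi,\dot\Gamma$ are
locally bounded. Hence a solution which is close to the given one at
$|M-1|=\eta$, with $\eta$ small, reaches $M=1$, and $(H,\Pi,\Gamma)$ changes by
$O(\eta)$ meanwhile. Together with continuous dependence away from $M=1$, this
proves the first assertion.

The right-hand side of \eqref{oden} equals
$-(n-n_s)\big(\frac32(n+n_s)-1\big)+O(|1-M|)$. With $\tau=-\log|1-M|$ we get
\[
\frac{\dd n}{\dd\tau}=-\nu\,(n-n_s)+O(e^{-\tau}),\qquad
\nu=\frac{\frac32(n+n_s)-1}{(1+M)\dot M}.
\]
Since $n>0$, the function $\nu$ has a positive lower bound, so $n\to n_s$. Then
$\nu\to(3n_s-1)/(8-3n_s)>1$. It follows that $n-n_s=O(e^{-\tau})$, and so
$\dd n/\dd M$ is bounded.
\end{proof}

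\begin{lem}\label{lem:zero}
Let $\delta=0$. The outer solution with $\sigma=1$ is admissible, with $H_s>7/2$.
The inner solutions with $H_0\geqslant4/3$ and $\Pi_0\in[-3,-2]$ are admissible,
with $\Gamma_s=0$, $\Pi_s=\Pi_0$ and $H_0\leqslant H_s\leqslant4^{2/3}H_0$.
\end{lem}

\begin{proof}
For the outer solution, $F=-\frac94H^{-3}$. The inequalities $w<1$ and $W>2/5$
hold for small $\zeta$. We show that they persist while $M>1$. As long as they
hold, \eqref{dict} gives $(f^{-3/2})'=-\frac32W\leqslant-\frac35$, whence
\[
f^{-3/2}\leqslant1-\tfrac35\zeta,\qquad
M^2|F|=\tfrac94\big(\zeta f^{-3/2}\big)^4
\leqslant\tfrac94\big(\tfrac5{12}\big)^4<\tfrac1{10}.
\]
At $w=1$, the right-hand side of \eqref{odew} is $\frac32-M^2F>0$. At
$W=\frac25$ we have $0<w<\frac25$, so the right-hand side of \eqref{odeW} is at
most $-\frac6{25}+\frac1{10}<0$. Since $\mu$ is decreasing, neither value is
reached. Thus $1<\dot M<\frac52$ and $0<n<2$, and the solution reaches $M=1$.
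There $\zeta=f^{-3/2}\leqslant1-\frac35\zeta$, so $\zeta\leqslant\frac58$ and
$H_s=\zeta^{-8/3}\geqslant(8/5)^{8/3}>7/2$. In particular $F_s\in(-2,0)$.

For the inner solutions, $\Gamma\equiv0$ and $\Pi\equiv\Pi_0$. As long as
$n\geqslant0$, we have $H\geqslant H_0$ and $-\frac{81}{64}\leqslant F<0$. The
right-hand side of \eqref{oden} is positive at $n=0$. At $n=2$ it equals
$-2-F+2M-2M^2\leqslant-\frac32-F<0$. Hence $n$ and $w$ stay in $(0,2)$ for
$0<M<1$, and
\[
0\leqslant\log\frac{H_s}{H_0}=\int_0^1\frac{n\,\dd M}{4-\frac32Mn}
\leqslant\int_0^1\frac{2\,\dd M}{4-3M}=\tfrac23\log4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:profile}]
By the three lemmas, we can choose $\eta>0$ and $H_1$ such that, for $\delta=0$
and $|\sigma-1|\leqslant\eta$, the outer solution is admissible, with
$-3<\Pi_s<-2$ and $\frac72<H_s<H_1$. Consider the map
\[
(\sigma,\Pi_0,H_0)\longmapsto
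\big(\Gamma_s^{\rm out}-\Gamma_s^{\rm in},\ \Pi_s^{\rm in}-\Pi_s^{\rm out},\
H_s^{\rm in}-H_s^{\rm out}\big)
\]
on the box $[1-\eta,1+\eta]\times[-3,-2]\times[\frac43,H_1]$. For $\delta=0$, its
$i$-th component is negative on the lower $i$-th face and positive on the upper
one, because $\Gamma_s^{\rm out}=8(\sigma^2-1)$ and $\frac43\,4^{2/3}<\frac72$.
By Lemma \ref{lem:sonic} and compactness, for small $\delta>0$ the map is still
defined and continuous, with the same signs. The Poincar\'e--Miranda theorem
gives a zero.

At this zero the two solutions have the same $\mu_s=H_s^{3/2}/4$ and, by
\eqref{ns}, the same $n_s$. They join to form a $W^{2,\infty}_{\rm loc}$ profile,
which we extend evenly. Properties (i) and (ii) hold by construction. Finally,
$h^*,R^*,S^*,q^*$ are locally Lipschitz on $\{t\geqslant0\}\setminus\{(0,0)\}$,
where $h^*>0$. They are homogeneous of degrees $2,1,1,4$ under
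$(t,m)\mapsto(\lambda t,\lambda^4m)$. This gives (iii).
\end{proof}

\section{Blow-up criteria}\label{sec:crit}

\begin{proof}[Proof of Theorem \ref{thm:rate}]\mbox{}

\step{Step 1: the limit of the depth.}
By \eqref{hbound}, $h$ is bounded above. By \eqref{energym}, both first
derivatives of $h^{5/2}$ are bounded in $L^2(\dd m)$. Interpolation gives
$\|h^{5/2}(t)-h^{5/2}(t')\|_{L^\infty(\dd m)}\leqslant C|t-t'|^{1/2}$, so $h_T$
exists. If $h_T=0$, then \eqref{hbound} gives $\mathcal E\geqslant E_*$. From now
on $h_T>0$.

\step{Step 2: reduction to a scalar equation.}
By \eqref{green} and \eqref{energym}, $q$ is bounded. From \eqref{Ric},
\[
(R^2+S^2)_t+\big(c\,(S^2-R^2)\big)_m=2(R+S)(qh^{-2}-\gamma).
\]
As in \cite{GHZ} and \cite[Lemma 5]{G}, we integrate this identity over a
characteristic triangle. We obtain $\int_0^TR^2\,\dd t\leqslant C$ along every $+$
characteristic, and the same bound for $S$ along every $-$ characteristic. Then
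\eqref{Ric} shows that $R,S\geqslant-C$.

Fix $t_1<T$ and a $+$ characteristic; the other family is treated in the same
way. Along it, for $t\geqslant t_1$, set $h_1=h(t_1)$ and
$V(t)=S(t_1)+\int_{t_1}^t3S^2/(8h)$. By \eqref{Ric} and $D_+h=R$,
\begin{equation}\label{V}
|S-V|\leqslant C,\qquad |h-h_1|\leqslant C(T-t_1)^{1/2}.
\end{equation}
Hence, for $\varepsilon\in(0,1)$, there is $\Lambda>0$, independent of the
characteristic, such that for all $t_1$ close to $T$,
\begin{equation}\label{Vric}
(1-\varepsilon)\frac{3V^2}{8h_1}\leqslant\frac{\dd V}{\dd t}
\leqslant(1+\varepsilon)\frac{3V^2}{8h_1}\qquad\text{whenever }V\geqslant\Lambda .
\end{equation}

\step{Step 3: the rates.}
Let $L(t)=(T-t)\sup_m\max\{R,S\}/h$. If $S(t_1)\geqslant\Lambda$, then $1/V$
stays positive on $[t_1,T)$, and \eqref{Vric} gives
$(T-t_1)S(t_1)/h_1\leqslant\frac8{3(1-\varepsilon)}$. Thus
$\limsup L\leqslant\frac83$.

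Suppose that $L(t_1)\leqslant\frac8{3(1+2\varepsilon)}$ for some $t_1$ close to
$T$. By \eqref{Vric}, $V$ stays below the solution of
\[
z'=(1+\varepsilon)\frac{3z^2}{8h_1},\qquad
z(t_1)=\frac{8h_1}{3(1+2\varepsilon)(T-t_1)}\geqslant\Lambda,
\]
which is bounded on $[t_1,T]$, uniformly in the characteristic. Then $R$ and $S$
are bounded, in contradiction with Theorem \ref{thm:lwp}. So $L\to\frac83$, which
is \eqref{rate}.

We have $u_x=-(R+S)/(2h)$ and $\kappa h^{-1/2}h_x=(R-S)/(2h)$. Since
$R,S\geqslant-C$, both upper bounds in \eqref{rate2} follow. For the remaining
lower bound, take $t_1$ close to $T$ and a characteristic, say of the $+$ family,
with $(T-t_1)S(t_1)/h_1\geqslant\frac83-\varepsilon$. At some time
$t\in[t_1,t_1+\varepsilon(T-t_1)]$ we have $R^2\leqslant C/(\varepsilon(T-t_1))$
on it. At that time, \eqref{V} and the monotonicity of $V$ give
$(T-t)|R-S|/(2h)\geqslant(1-\varepsilon)(\frac43-\varepsilon)-o(1)$ as $t_1\to T$.
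\end{proof}

\section{Blow-up results}\label{sec:dry}

This section proves Theorem \ref{thm:dry}. We choose the time unit so that
Proposition \ref{pro:profile} applies, and we fix $(h^*,q^*)$. Time is reversed,
as in Section \ref{sec:pre}.

A truncation of $h^*$ changes the pressure at the dry point instantly. We first
design the state at $t=0$ so that this change vanishes to a high order in $t$.
We then solve from times close to $0$ and conclude by compactness, following a
strategy used by Merle \cite{Me} for the nonlinear Schr\"odinger equation.

\subsection{The state at the singular time}
We write $[\,\cdot\,]_j$ for the coefficient of $t^j$ in a formal series, and
$h_j^*,q_j^*$ for the Taylor coefficients of $h^*,q^*$ at $t=0$. A \emph{state}
is a pair $(h_0,u_0)$ of functions of $m$, even and odd respectively, which is
smooth with $h_0>0$ for $m>0$, equals $(\bar h,0)$ for large $m$, and satisfies
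\begin{equation}\label{trace}
(h_0,u_0)=\big((4m)^{1/2},\,-\kappa\sigma(4m)^{1/4}\big)
\qquad\text{for }0<m\leqslant2m_0,
\end{equation}
for some $m_0\in(0,1)$. In accordance with \eqref{lag}, we put
$h_1=-\kappa^{-1}h_0^2u_0'$. Then $h_0=h_0^*$ and $h_1=h_1^*$ on $(0,2m_0]$.

We define a formal solution $h=\sum h_jt^j$, $q=\sum q_jt^j$ of \eqref{WE} on
$[m_0,\infty)$ by
\begin{subequations}\label{rec}
\begin{gather}
\cA_{h_0}q_j=\Sigma_j:=[\Sigma]_j-\sum_{i<j}[h^{-4}]_{j-i}\,q_i,\qquad
q_j(m_0)=q_j^*(m_0),\quad q_j\text{ bounded},\label{recq}\\
(j+2)(j+1)\,h_{j+2}=\big[h^3h_{mm}+\tfrac32h^2h_m^2+qh^{-2}-\gamma\big]_j .\label{rech}
\end{gather}
\end{subequations}
The source $\Sigma_j$ involves only $h_0,\dots,h_{j+1}$ and $q_0,\dots,q_{j-1}$.
By induction, the coefficients of $h-\bar h$ and $q-\gamma\bar h^2$ are smooth and
decay exponentially, with all their derivatives.

Let $J_j=\partial_m(q_j-q_j^*)(m_0)$. If $J_0=\dots=J_K=0$, then induction and
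uniqueness for the Cauchy problem for the differential equation in \eqref{recq}
give
\begin{equation}\label{agree}
q_j=q_j^*\quad(j\leqslant K),\qquad h_j=h_j^*\quad(j\leqslant K+2)
\qquad\text{on }[m_0,2m_0].
\end{equation}

\begin{pro}\label{pro:state}
For all $E>E_*$ and all integers $K\geqslant1$, there are $m_0$ and a state with
energy less than $E$ such that $J_0=\dots=J_K=0$.
\end{pro}

\begin{proof}
Let $\psi$ be the bounded solution of $\cA_{h_0}\psi=0$ on $[m_0,\infty)$ with
$\psi(m_0)=1$. Then $0<\psi\leqslant e^{-(m-m_0)/C}$, where $C$ depends only on
$\delta$ and $\sup h_0$. Integration by parts gives
\begin{equation}\label{Jj}
J_j=\psi'(m_0)q_j^*(m_0)-\partial_mq_j^*(m_0)+\delta\int_{m_0}^\infty\psi\,\Sigma_j,
\qquad \psi'(m_0)=-\delta\int_{m_0}^\infty\frac{\psi}{h_0^4}.
\end{equation}

\step{Step 1: a state of nearly minimal energy.}
In the variable $x$, \eqref{trace} means that $h_0=2x/\kappa$ and
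$u_0=-\kappa\sigma\sqrt{h_0}$. Follow this line until the depth is
$\varepsilon$. Then follow a solution of $\kappa\sqrt{a/g}\;hh_x=\bar h-h$ until
the depth is $\bar h-\varepsilon$. Finally, join $\bar h$ linearly over a unit
length and round the corners. As $\varepsilon\to0$, the last two terms of
\eqref{energy} tend to
\[
2\kappa\sqrt{ag}\int_0^{\bar h}h(\bar h-h)\,\dd h=E_* .
\]
The first two terms are arbitrarily small if the velocity is cut off close to
$x=0$. We thus fix a state $(h^\flat,u^\flat)$, with energy $E^\flat<E$, which is
given by the formula \eqref{trace} on some interval $(0,m_\flat]$.

Let $m_0<m_\flat/5$, and let $\psi^\flat$, $J_0^\flat$ correspond to this state.
We estimate them as $m_0\to0$. We have $(h^\flat)^{-4}\leqslant C(1+m^{-2})$,
$|\Sigma_0|\leqslant C(1+m^{-1})$ and $q_0^*=4e_0m$. Hence
$J_0^\flat=O(|\log m_0|)$ by \eqref{Jj}. Let $\theta>0$ solve
$\theta(\theta+1)=\delta/16$. The maximum principle on $[m_0,m_\flat]$ gives
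$\psi^\flat\geqslant(m_0/m)^\theta-(m_0/m_\flat)^\theta$, so $\psi^\flat(3m_0)$
stays away from zero. Set
\[
m_1=3m_0,\qquad \ell=h^\flat(m_1)=\sqrt{12m_0},\qquad
\cM_*=-\frac{J_0^\flat}{\delta\,\psi^\flat(m_1)},\qquad Z=|\cM_*|+1 .
\]
Then $Z=O(|\log m_0|)$, and we can fix $m_0$ so small that
\begin{equation}\label{budget}
E^\flat+2\kappa a\,\ell^3(2Z+1)<E .
\end{equation}

\step{Step 2: two concentrated waves.}
Let $A,B\in C_c^\infty(-1,1)$, $c_1=\ell^{3/2}$ and $y=N(m-m_1)$, with $N$ large.
Consider the state defined for $m>0$ by
\begin{equation}\label{bump}
h_0=h^\flat+N^{-1/2}(A+B)(y),\qquad
u_0=u^\flat-\kappa c_1\ell^{-2}N^{-1/2}(A-B)(y).
\end{equation}
The function $\varphi(\tau,y)=A(y+c_1\tau)+B(y-c_1\tau)$ solves
$\varphi_{\tau\tau}=\ell^3\varphi_{yy}$. Put
\[
\cM(\tau)=\int\Big(\frac{2\varphi_\tau^2}{\ell^3}-\frac{\varphi_y^2}{2}\Big)\dd y
=\frac32\int\big(A'^2+B'^2\big)-5\int A'(y+2c_1\tau)B'(y)\,\dd y,
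\]
and let $\varphi_j$, $\cM_j$ be the Taylor coefficients at $\tau=0$. We claim
that, as $N\to\infty$,
\begin{equation}\label{limits}
\begin{gathered}
J_0\to\delta\psi^\flat(m_1)(\cM_0-\cM_*),\qquad
N^{-j}J_j\to\delta\psi^\flat(m_1)\,\cM_j\quad(j\geqslant1),\\
\mathcal E\to E^\flat+2\kappa a\,\ell^3\int\big(A'^2+B'^2\big),
\end{gathered}
\end{equation}
uniformly for $(A,B)$ in a bounded subset of $C_c^\infty(-1,1)^2$. The last limit
follows directly from \eqref{energym}. For the others, let $I=\{|y|\leqslant1\}$.
We show by induction that
\begin{equation}\label{orders}
\begin{aligned}
N^{-j}h_j&=\ell\,\mathbf 1_{j=0}+N^{-1/2}\varphi_j+O(N^{-1}),
&q_j&=O(N^j)&&\text{on }I,\\
h_j&=O\big(N^{(j-2)_+}\big),&q_j&=O(N^j)&&\text{off }I.
\end{aligned}
\end{equation}
Here and in \eqref{orders2}, the estimates on $I$ include all $y$-derivatives,
and those off $I$ include all $m$-derivatives.

The estimates hold for $h_0$ and $h_1$. Assume them for $h_0,\dots,h_{j+1}$ and
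$q_0,\dots,q_{j-1}$. Then, with $\tau=Nt$ and the bracket denoting the
coefficient of $\tau^j$,
\begin{equation}\label{orders2}
\begin{aligned}
N^{-j}\Sigma_j&=N\big[2\ell^{-3}\varphi_\tau^2-\tfrac12\varphi_y^2\big]_j
+O(N^{1/2})&&\text{on }I,\\
\Sigma_j&=O\big(N^{(j-1)_+}\big)&&\text{off }I.
\end{aligned}
\end{equation}
Since $I$ has length $2/N$, \eqref{green} gives $\|q_j\|_{W^{1,\infty}}=O(N^j)$.
The bounds on the higher derivatives of $q_j$ follow from \eqref{recq}. Off $I$,
\eqref{rech} gives $h_{j+2}=O(N^j)$. On $I$, it is the recursion associated with
\[
h_{\tau\tau}=h^3h_{yy}+\tfrac32h^2h_y^2+N^{-2}(qh^{-2}-\gamma).
\]
Up to order $\tau^j$, the right-hand side is
$N^{-1/2}\ell^3\varphi_{yy}+O(N^{-1})$. This proves \eqref{orders} for $h_{j+2}$
and closes the induction.

Now $h_0\to h^\flat$ uniformly. By the maximum principle, $\psi\to\psi^\flat$
uniformly, with a uniform exponential bound. Moreover, $\Sigma_0$ is unchanged off
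$I$. Inserting \eqref{orders2} in \eqref{Jj} proves \eqref{limits}.

\step{Step 3: choice of the waves.}
Take $\chi\in C_c^\infty(-1,0)$ with $\int\chi'^2=1$, and
$0\neq\xi\in C_c^\infty(0,1)$. The derivatives of $\xi$ are linearly independent.
So there are $\xi_1,\dots,\xi_K\in C_c^\infty(0,1)$ with
$\int\xi^{(i+1)}\xi_j'=\mathbf 1_{i=j}$ for $1\leqslant i,j\leqslant K$. For
$\lambda\geqslant1$ and $z=(z_0,\dots,z_K)$ in the box $[-Z,Z]\times[-1,1]^K$, let
\[
A=|z_0|^{1/2}\chi+\lambda^{-3/4}\xi(\lambda y),\qquad
B=-\operatorname{sgn}(z_0)|z_0|^{1/2}\chi
+\lambda^{-3/4}\sum_{j=1}^Kz_j\,\xi_j(\lambda y).
\]
As $\lambda\to\infty$, uniformly in $z$, we have
$\int(A'^2+B'^2)=2|z_0|+o(1)$ and
\[
\cM_0=3|z_0|+5z_0+o(1),\qquad
\cM_j=-\frac{5(2c_1)^j}{j!}\,\lambda^{j-1/2}z_j+O(1)\quad(1\leqslant j\leqslant K).
\]
Fix $\lambda$ large. Each component of $(\cM_0-\cM_*,\cM_1,\dots,\cM_K)$ then has
strict and opposite signs on the two corresponding faces of the box. By
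\eqref{limits}, for large $N$ the same is true of the continuous map
$z\mapsto(J_0,\dots,J_K)$. The Poincar\'e--Miranda theorem gives a zero. Its
energy is less than $E$ by \eqref{budget} and \eqref{limits}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dry}}
We denote by $C_0$ constants that depend only on $\delta,\gamma$ and
$(h^*,q^*)$. In particular, they do not depend on the integer $K$, which will be
chosen in terms of them. Take the state given by Proposition \ref{pro:state}.
The constants $C$ and the small time $t_0>0$ may depend on $K$ and on this state,
but not on the index $k$ below.

\step{Step 1: an approximate solution.}
Let $\vartheta(m)$ be a smooth even cut-off, equal to $1$ for $|m|\leqslant m_0$
and to $0$ for $|m|\geqslant2m_0$. Extend $h_j$ and $q_j$ evenly, and set
\[
\omega=\vartheta h^*+(1-\vartheta)\sum_{j\leqslant K+2}h_jt^j,\qquad
q^\omega=\vartheta q^*+(1-\vartheta)\sum_{j\leqslant K}q_jt^j,
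\qquad 0<t\leqslant t_0 .
\]
We write $R^\omega,S^\omega,\Sigma^\omega$ for the associated quantities. The
function $\omega$ is comparable to $t^2+\min\{|m|,1\}^{1/2}$. The pair
$(\omega,q^\omega)$ satisfies \eqref{scale}, with a constant $C_0$ for
$|m|\leqslant m_0$ and a constant $C$ elsewhere. Its residuals $r_1,r_2$ vanish
for $|m|\leqslant m_0$. By \eqref{rec} and \eqref{agree}, they are $O(t^{K+1})$ in
$L^1\cap L^\infty$.

Let $v(t,m)=\kappa\int_0^m(1/\omega)_t$. Near $m=0$ the integrand is bounded by
$C|m|^{-3/4}$, and at infinity it decays exponentially. Hence $v\to u_0$
uniformly as $t\to0$. By \eqref{ident}, $\partial_tv(t,\infty)=O(t^{K+1})$, so
$v(t,\infty)=O(t^{K+2})$. Define
\[
u^\omega=v-v(t,\infty)\,(1-\vartheta)\operatorname{sgn}m .
\]
For $t>0$, the pair $(\omega-\bar h,u^\omega)$ belongs to $H^2\cap W^{2,\infty}$
as a function of $x=\kappa\int_0^m\omega^{-1}$. By dominated convergence in
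\eqref{energym}, its energy tends to that of $(h_0,u_0)$ as $t\to0$.

Take times $t_k\downarrow0$ in $(0,t_0)$. Let $(h,u)=(h^k,u^k)$ be the solution
of Theorem \ref{thm:lwp} that equals $(\omega,u^\omega)$ at $t=t_k$. By
uniqueness, $h$ is even and $u$ is odd, so we may take $m=0$ at $x=0$.

\step{Step 2: estimate of the difference.}
Let $\hat h=h-\omega$, $\hat R=R-R^\omega$, $\hat S=S-S^\omega$,
$\hat q=q-q^\omega$, and
\[
X(t)=\|\omega\hat h\|_{L^\infty}+\|\omega^{3/2}\hat R\|_{L^\infty}
+\|\omega^{3/2}\hat S\|_{L^\infty}.
\]
Then $X(t_k)\leqslant Ct_k^{K+2}$. As long as $t\leqslant t_0$ and
$X\leqslant t^5$, we have
\begin{equation}\label{close}
\omega^{-1}|\hat h|+\omega^{-1/2}\big(|\hat R|+|\hat S|\big)
\leqslant\omega^{-2}X\leqslant Ct\leqslant\tfrac12 .
\end{equation}
Since $\cA_h\hat q=\Sigma-\Sigma^\omega-(h^{-4}-\omega^{-4})q^\omega-r_2$, the
bounds \eqref{scale} give
\begin{equation}\label{Aq}
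|\cA_h\hat q|\leqslant C_0h^{-4}X+C\big(X+t^{K+1}\big)\mathbf 1_{|m|\geqslant m_0}.
\end{equation}
We use two barriers. The first is the constant $1$, for which $\cA_h1=h^{-4}$.
For the second, let $\rho=(t^8+m^2)^{1/2}$. Then
$\rho_{mm}\leqslant t^4\rho^{-2}\leqslant Ct^4h^{-4}$. Hence, for a large constant
$C'$, we have $\cA_h(\rho+C't^4)\geqslant\rho h^{-4}$. The latter is positive, and
is bounded below by a positive constant for $|m|\geqslant m_0$. As
$\min\{1,\rho+C't^4\}\leqslant C\omega^2$, the maximum principle gives
\begin{equation}\label{qhat}
|\hat q|\leqslant C_0X+C\omega^2\big(X+t^{K+1}\big).
\end{equation}

Now let $D_\pm$ refer to the exact solution. Then $D_+\hat S$ is the difference
of the right-hand sides of \eqref{Ric} for the two pairs, minus
$(h^{3/2}-\omega^{3/2})S^\omega_m+r_1$. So, for $|m|\leqslant m_0$,
\[
|D_+\hat S|\leqslant C_0\Big(\omega^{-1}|\hat h|
+\omega^{-1/2}\big(|\hat R|+|\hat S|\big)+\omega^{-2}|\hat q|\Big),
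\]
and likewise for $D_-\hat R$. In the same region
$|D_\pm\omega|\leqslant C_0\omega^{1/2}$ and $\omega^{-1/2}\leqslant C_0/t$. Since
$2\hat h_t=\hat R+\hat S$, we obtain
\begin{align*}
|\partial_t(\omega\hat h)|+|D_-(\omega^{3/2}\hat R)|+|D_+(\omega^{3/2}\hat S)|
&\leqslant C_0\,\omega^{-1/2}\big(X+|\hat q|\big)\\
&\leqslant C_0X/t+C\big(X+t^{K+1}\big).
\end{align*}
For $|m|\geqslant m_0$, the left-hand side is at most $C(X+t^{K+1})$. Integration
along the three families of curves yields
\begin{equation}\label{gron}
X(t)\leqslant Ct_k^{K+2}
+\int_{t_k}^t\Big(\Big(\frac{C_0}{s}+C\Big)X(s)+Cs^{K+1}\Big)\dd s .
\end{equation}
We choose $K\geqslant C_0+7$, with the constant $C_0$ of \eqref{gron}. Gronwall's
lemma gives $X\leqslant Ct^{K+2}$, which is less than $t^5/2$ if $t_0$ is small.
By continuity and Theorem \ref{thm:lwp}, the solution exists on $[t_k,t_0]$ and
satisfies \eqref{close} there.

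By \eqref{qhat} and \eqref{Aq}, $|\hat q|\leqslant Ct^8$ and
$|\hat q_{mm}|\leqslant C$. Hence $|\hat q_m|\leqslant C$, and
\begin{equation}\label{first}
h^{-1/2}\big(|R|+|S|\big)+h^{-2}|q|+|q_m|\leqslant C .
\end{equation}

\step{Step 3: second derivatives.}
Let $Y=c\,S_m+3R^2/(16h)$. We differentiate the first equation of \eqref{Ric} and
use $c_m=3(R-S)/(4h)$ and $2cR_m=D_+R-D_-R$. The terms containing $D_+R$ cancel,
and we find
\begin{equation}\label{Y}
D_+Y=\frac{3(R+2S)}{4h}\,Y+\mathcal B,
\end{equation}
where
\[
\mathcal B=\frac{3R\,D_-R}{8h}-\frac{9R^2(R+2S)}{64h^2}
-\frac{3R^3+3(S^2-R^2)(R-S)}{16h^2}-\frac{q(R-S)}{h^3}+\frac{q_m}{\sqrt h}.
\]
This holds in the sense of distributions and, since $c$ is Lipschitz, along almost
every $+$ characteristic. By \eqref{Ric} and \eqref{first},
\begin{equation}\label{B}
|\mathcal B|\leqslant Ch^{-1}\big(|R|+|S|\big)+h^{-1/2}|q_m|\leqslant Ch^{-1/2}.
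\end{equation}
The coefficient of $Y$ in \eqref{Y} is also $O(h^{-1/2})$. At $t=t_k$, the
function $Y$ is bounded in $L^2\cap L^\infty$, uniformly in $k$. We claim that
this remains true on $[t_k,t_0]$.

For small $t_0$, each $+$ characteristic stays in $|m|\geqslant m_0/2$ or stays in
$|m|\leqslant m_0$. In the first case $h^{-1/2}\leqslant C$, and $Y$ is bounded. In
the second case, \eqref{close} gives, for $\mu=m/t^4$,
\[
t\frac{\dd\mu}{\dd t}=H^{3/2}\big(1-M+O(t)\big),\qquad
\frac{t\,(R+2S)}{h}=3w-n+O(t).
\]
At $\mu_s$ we have $3w-n=6-4n<0$, by Proposition \ref{pro:profile}(i). Fix a
compact interval $U$ around $\mu_s$ on which $3w-n<0$. The function $M$ is
strictly increasing. Hence, outside the interior of $U$ and for small $t_0$, the
quantity $t\,\dd\mu/\dd t$ has the sign of $\mu_s-\mu$ and modulus at least
$(H^{3/2}+4|\mu|)/C$. Before the characteristic enters $U$, we therefore have
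\[
\int h^{-1/2}\,\dd t\leqslant C\int(1+|\mu|)^{-1/4}\,\frac{\dd t}{t}
\leqslant C\int_\RR(1+|\mu|)^{-5/4}\,\dd\mu\leqslant C,
\]
so $Y$ stays bounded. Once in $U$, the characteristic remains there, and
$t\,D_+|Y|\leqslant-|Y|/C+C$. Thus $|Y|\leqslant C$ in all cases.

For the $L^2$ bound, note that $h-\bar h$, $R$ and $S$ are bounded in $L^2$ by
\eqref{energym}. Hence $\cA_h(q-\gamma\bar h^2)$ is bounded in $L^2(m_0,\infty)$.
Multiply it by $q-\gamma\bar h^2$ and integrate over $(m_0,\infty)$. The boundary
term is controlled by \eqref{first}, so $q_m$ is bounded in $L^2(m_0,\infty)$. By
\eqref{B}, $\mathcal B$ is bounded in $L^2(|m|\geqslant m_0)$. In this region
$c_m$ and the coefficient in \eqref{Y} are bounded. Integrating along the
characteristics bounds $Y$ in $L^2(|m|\geqslant2m_0)$, and the claim follows.

Since $R(t,m)=S(t,-m)$, we conclude that $R_m$ and $S_m$ are bounded in
$L^2\cap L^\infty$, uniformly in $k$, for $t$ in any compact subset of $(0,t_0]$.

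\step{Step 4: passage to the limit.}
By the Arzel\`a--Ascoli theorem, a subsequence of $(h^k,R^k,S^k)$ converges locally
uniformly on $(0,t_0]\times\RR$ to some $(h,R,S)$. For each $t$, the sequence $q^k$
is bounded in $W^{2,\infty}$. Its only possible limit is the bounded solution $q$
of \eqref{E}, so it converges too. The limit solves \eqref{WE}, and it satisfies
\eqref{close}, \eqref{first} and the bounds of Step 3. The functions
$u^k=\kappa\int_0^m(1/h^k)_t$ and $x^k=\kappa\int_0^m1/h^k$ also converge locally
uniformly. In the variable $x$, the limit $(h-\bar h,u)(t_0)$ belongs to
$H^2\cap W^{2,\infty}$ and has uniformly positive depth. Its energy is less than
$E$ by Fatou's lemma.

Solve \eqref{SGN} backward from this value at $t_0$, using Theorem
\ref{thm:lwp}. On any compact subinterval of $(0,t_0]$ where this solution exists,
compare it with the limit as in Step 2, the limit playing the role of $\omega$.
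There is now no residual, and all the coefficients are bounded. The difference
vanishes at $t_0$, so it is zero by Gronwall's lemma. By \eqref{close},
\eqref{first} and Theorem \ref{thm:lwp}, the solution therefore exists on all of
$(0,t_0]$ and coincides with the limit.

By \eqref{close}, $h$ is comparable to $t^2+\min\{|m|,1\}^{1/2}$. For
$|m|\leqslant1$, it follows that $|x|$ is comparable to $|m|/(t^2+|m|^{1/2})$.
Hence $h$ is comparable to $t^2+\min\{|x|,1\}$. The slope
$h_x=(R-S)/(2\kappa\sqrt h)$ is bounded by \eqref{first}. Finally, \eqref{close}
gives
\[
-u_x=\frac{h_t}{h}=\frac{\omega_t}{\omega}+O(1).
\]
The quotient $\omega_t/\omega$ is bounded for $|m|\geqslant m_0$. For
$|m|\leqslant m_0$ it equals $w(\mu)/t>0$, and $w(0)=2$. Thus the solution
$(h,-u)(t_0-t,x)$ has lifespan $T=t_0$ and all the properties stated in Theorem
\ref{thm:dry}. \qed

\end{document}
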